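\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dett}{\operatorname{det}_2}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cY}{\mathcal{Y}}

\title{Determinant Formulae for the Benjamin-Ono Equation\\ with Arbitrary Initial Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
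We solve the Benjamin-Ono equation on $\R$ by a determinant formula for every real initial datum in $H^s(\R)$, $s>-1/2$, which is the whole Sobolev range of well-posedness. The determinant is of Fredholm type, and its kernel is written directly in terms of the datum. For a rational datum with $N$ poles in the lower half-plane, of any orders and counted with multiplicity, it can be replaced by an $N\times N$ determinant of contour integrals. We also prove the converse: a finite determinant of this kind exists only for rational data, and its size is at least $N$. As an application, solutions whose data are well behaved near $x=+\infty$, for instance compactly supported, are meromorphic in the whole complex plane at every positive time.
\end{abstract}

\noindent\textbf{Keywords.} Benjamin-Ono equation, Fredholm determinant, tau function, rational data

\noindent\textbf{AMS subject classifications.} 35C05, 35Q51, 37K10

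\section{Introduction}

The Benjamin-Ono equation
\begin{equation}\label{BO}
\partial_tu+\partial_x(u^2)=\partial_x|D|u,\qquad u(0,x)=u_0(x),\qquad D:=-\ii\partial_x,
\end{equation}
describes long internal waves in a deep stratified fluid \cite{Benjamin}. Its solutions are real-valued. We write $\widehat f(\xi)=\int\ee^{-\ii x\xi}f(x)\dd x$, and $\Pi$ denotes the projection onto positive frequencies. Thus $u=2\re\Pi u$, and $\Pi u(t,\cdot)$ extends holomorphically to the upper half-plane $\C_+$.

Killip, Laurens and Vi\c{s}an \cite{KLV} proved that \eqref{BO} is globally well-posed in $H^s(\R)$ in the sharp range $s>-1/2$. G\'erard \cite{Gerard} expressed $\Pi u$ through the resolvent of an operator built from $u_0$, and his formula has been extended to rougher data in \cite{Chen,PanTian}. Blackstone, Gassot, G\'erard and Miller \cite{BGGM}, following ideas of Miller and Wetzel \cite{MW}, inverted that operator when $u_0$ is rational with $N$ conjugate pairs of \emph{simple} poles. Their main theorem writes $\Pi u$ as the logarithmic derivative of a nonvanishing $(N+1)\times(N+1)$ determinant of contour integrals. It has been applied to small-dispersion and long-time limits \cite{BMM,GGMself}, and the recent survey \cite{GGMsurvey} states it under the same hypotheses. The scattering theorem of \cite{BGGM} has meanwhile been superseded by the soliton resolution results of \cite{GGMres,PanTian,FrankRead}, and we do not return to it.

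In this paper we remove all restrictions on the datum from the determinant formula. We also find out exactly when the determinant is finite, and how small it can be.

We begin with general data. Since $H^s\subset L^2$ for $s>0$, it suffices to consider $-1/2<s\le0$. Let
\[
\cH_s:=L^2(\R,\langle x\rangle^{-2s}\dd x)\subset L^2(\R).
\]
The projection $\Pi$ is bounded on $\cH_s$, because $\langle x\rangle^{-2s}$ is an $A_2$ weight \cite{HMW}. For $t>0$ and $z\in\C_+$, define an integral operator and a function by
\begin{align}
M(t,z)f(x)&:=\frac{1}{2\pi(x-z)}\int_\R\ee^{\ii(x'^2-x^2)/(4t)}\,\widehat{u_0}\Big(\frac{x'-x}{2t}\Big)f(x')\dd x',\label{M}\\
v(t,z)&:=\frac1{2\pi}\int_0^\infty\ee^{\ii z\xi+\ii t\xi^2}\widehat{u_0}(\xi)\dd\xi.\label{v}
\end{align}
The function $v$ is the positive-frequency part of the solution of the linearized equation. We denote by $\dett$ the regularized Fredholm determinant.

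\begin{theorem}[Solution for arbitrary initial data]\label{thm:all}
Let $-1/2<s\le0$, let $u_0\in H^s(\R)$ be real, and let $t>0$. Then $M(t,z)$ is Hilbert-Schmidt on $\cH_s$ for every $z\in\C_+$. With
\begin{equation}\label{tau}
\tau(t,z):=\exp\Big(-\ii\int_\ii^zv(t,z')\dd z'\Big)\,\dett\big(1+\Pi M(t,z)\big),
\end{equation}
the solution of \eqref{BO} is given by
\begin{equation}\label{logder}
\Pi u(t,z)=\ii\frac{\partial}{\partial z}\log\tau(t,z),\qquad z\in\C_+.
\end{equation}
The function $\tau(t,\cdot)$ extends continuously to $\overline{\C_+}$ and has no zeros there. On $\R$ we have $u=-2\partial_x\arg\tau$ in the sense of distributions.
\end{theorem}

Now let $u_0\neq0$ be any real rational function in $L^2(\R)$. Let $q_1,\dots,q_L$ be its poles in the lower half-plane $\C_-$, with orders $m_1,\dots,m_L$. Let $U$ be a (multivalued) primitive of $u_0$, and set
\[
N:=\sum_lm_l,\qquad\sigma:=\sum_lm_lq_l,\qquad Q(y):=\prod_l(y-q_l)^{m_l},\qquad w(y):=\frac{\ee^{\ii U(y)}}{Q(y)}.
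\]
Choose $\theta\in(\pi/2,\pi)$ so that the rays $\Gamma_l:=q_l+\ee^{-\ii\theta}[0,\infty)$ are disjoint. Then choose $\delta>0$ so that their closed $\delta$-neighborhoods $S_l$ are disjoint and contained in $\C_-$.

\begin{definition}[Contours]\label{def:C}
To the pole $q_l$ we attach $m_l$ contours.
\begin{itemize}
\item If $m_l=1$, we take $\Gamma_l$ when $\ii\operatorname{Res}_{q_l}u_0$ is a positive integer, and $\partial S_l$ otherwise.
\item If $m_l\ge2$, then $\ii U(y)\sim a(y-q_l)^{1-m_l}$ as $y\to q_l$, with $a\ne0$. The radii on which this leading term is negative divide the disc $|y-q_l|<\delta$ into $m_l-1$ sectors (one slit disc if $m_l=2$). We take the boundaries of these sectors, each starting and ending at $q_l$. We add one path in $S_l$ that leaves $q_l$ along one of these radii and eventually coincides with $\Gamma_l$.
\end{itemize}
The resulting contours are called $C_1,\dots,C_N$. On each we fix an orientation and a continuous branch of $w$.
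\end{definition}

Let $\mathbf W(t,z)$ be the $N\times N$ matrix with entries
\begin{equation}\label{W}
W_{jk}(t,z):=\int_{C_j}y^{k-1}\ee^{\ii(y^2-2yz)/(4t)}w(y)\dd y,\qquad1\le j,k\le N.
\end{equation}

\begin{theorem}[Solution for all rational initial data]\label{thm:rat}
For $t>0$, the function $\det\mathbf W(t,\cdot)$ is entire and has no zeros in $\overline{\C_+}$, and
\begin{equation}\label{ratformula}
\Pi u(t,z)=\ii\frac{\partial}{\partial z}\log\det\mathbf W(t,z)-\frac{\sigma}{2t}.
\end{equation}
Hence $\tau(t,z)$ equals $\ee^{\ii\sigma z/(2t)}\det\mathbf W(t,z)$ up to a nonzero factor depending only on $t$.
\end{theorem}

To state the converse, we replace the contour integrals by integrals against arbitrary measures.

\begin{definition}[Moment determinants]\label{def:mom}
A \emph{moment determinant of size $n\ge1$} is a function
\[
W(t,z)=\det\Big(\int y^{k-1}\ee^{\ii(y^2-2yz)/(4t)}\dd\nu_j(y)\Big)_{1\le j,k\le n}.
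\]
Here the $\nu_j$ are complex measures of at most polynomial growth, independent of $(t,z)$. They are supported in a half-strip $\Sigma=\Sigma_0+\ee^{-\ii\theta}[0,\infty)$, where $\Sigma_0\subset\C_-$ is compact and convex and $\theta\in(\pi/2,\pi)$.
\end{definition}

\begin{theorem}[Necessity of rational data and minimality of $N$]\label{thm:conv}
Let $u_0\in L^2(\R)$ be real. Suppose that there are a moment determinant $W$ of size $n$, a constant $\sigma'\in\C$ and an open interval $J\subset(0,\infty)$ such that, for all $t\in J$, we have $W(t,\cdot)\not\equiv0$ and
\[
\Pi u(t,z)=\ii\frac{\partial}{\partial z}\log W(t,z)-\frac{\sigma'}{2t},\qquad z\in\C_+.
\]
Then $u_0$ is rational, with at most $n$ poles in $\C_-$ counted with multiplicity.
\end{theorem}

Since $\det\mathbf W$ is a moment determinant, the least size of a moment determinant representing the solution is exactly $N$ for every rational datum $u_0\neq0$.

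For rational data, $\tau(t,\cdot)$ is entire. As an application of Theorem~\ref{thm:all}, we show that this property depends on the datum near $+\infty$ only. For $b>0$, consider the condition
\begin{equation}\label{Hb}
u_0(y)=\mathbf 1_{y>0}\int_{(0,b]}\ee^{-\beta y}\dd\mu(\beta)+r(y),\qquad\int\beta^{-1/2}\dd|\mu|<\infty,\qquad r,\ \ee^{by}r\in H^s(\R),\tag{H$_b$}
\end{equation}
where $\mu$ is a complex measure.

\begin{theorem}[Meromorphic continuation]\label{thm:mer}
If, in Theorem~\ref{thm:all}, $u_0$ satisfies \eqref{Hb}, then $\tau(t,\cdot)$ extends holomorphically to the half-plane $\im z>-2tb$. Thus $\Pi u(t,\cdot)$ is meromorphic there, and its poles are simple with residues in $\{\ii,2\ii,3\ii,\dots\}$. The constant $2$ in $2tb$ cannot be increased.
\end{theorem}

\begin{corollary}[Entire tau functions]\label{cor}
Suppose that the real datum $u_0\in H^s(\R)$ agrees near $+\infty$ with a rational function (possibly zero), or with a function that is $O(\ee^{-by})$ for every $b$. Then $u(t,\cdot)$ is meromorphic in $\C$ for every $t>0$. If moreover $u(t_1,\cdot)$ is rational for some $t_1>0$, then it is a multi-soliton, that is, a finite sum of functions $2|\im q|/|x-q|^2$ with $q\in\C_-$.
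\end{corollary}

\begin{remark}[Dispersion coefficient and negative times]
If $u$ solves \eqref{BO}, then so does $u(-t,-x)$, which takes care of $t<0$. Also $\epsilon u(\epsilon t,x)$ solves the equation with right-hand side $\epsilon\partial_x|D|u$, which is the form used in \cite{BGGM}. For that equation one therefore replaces $(t,u_0)$ by $(\epsilon t,u_0/\epsilon)$ in the formulae above and multiplies the result by $\epsilon$.
\end{remark}

\begin{remark}[Comparison with the formula for simple poles]
Theorem~\ref{thm:rat} is new even for simple poles, since it lowers the size of the determinant from $N+1$ to $N$. No counterpart of the contour $C_0$ of \cite{BGGM}, which passes between the upper and lower poles, is needed. One pair of simple poles now gives a single integral; see Appendix~\ref{app}. The minimality in Theorem~\ref{thm:conv} refers to the class of Definition~\ref{def:mom}, and we make no claim about finite formulae of other types.
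\end{remark}

\begin{remark}[Related ideas]
Theorem~\ref{thm:all} is an analogue of Dyson's formula for the Korteweg-de Vries equation \cite{Dyson}, and Lemma~\ref{lem:trace} adapts the classical differentiation of a Fredholm determinant with respect to an endpoint. Here, however, the kernel contains the initial datum rather than scattering data. Our determinant is also different from the conserved perturbation determinant of the Lax operator used by Talbut \cite{Talbut}. Rybkin \cite{Rybkin} used Dyson's formula to obtain meromorphic Korteweg-de Vries solutions from one-sided hypotheses, and this is the model for Theorem~\ref{thm:mer}. For local analytic smoothing in \eqref{BO}, see \cite{KKNO}. The reduction of G\'erard's formula to a differential equation for rational data comes from \cite{BGGM}. The contours at multiple poles are rapid-decay cycles as in \cite{BlochEsnault}. The proof of Theorem~\ref{thm:conv} combines the Darboux-Crum transformation \cite{Crum} with the B\"acklund structure of \eqref{BO} \cite{Nakamura,BockKruskal}.
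\end{remark}

Section~\ref{sec:pre} collects the known results that we use. Theorem~\ref{thm:all} is proved in Section~\ref{sec:all}, Theorem~\ref{thm:rat} in Section~\ref{sec:rat}, and Theorem~\ref{thm:conv} in Section~\ref{sec:conv}. Section~\ref{sec:mer} contains the proofs of Theorem~\ref{thm:mer} and Corollary~\ref{cor}. Appendix~\ref{app} gives two examples.

\section{The resolvent formula and regularized determinants}\label{sec:pre}

Let $L^2_+:=\Pi L^2(\R)$. For $f\in L^2_+$ set $T_{u_0}f:=\Pi(u_0f)$, $I_+[f]:=\widehat f(0+)$, and $\widehat{X^*f}:=\ii\widehat f\,'$ on $(0,\infty)$, whenever these make sense. If $xf-\alpha\in L^2_+$ for a constant $\alpha$, then
\begin{equation}\label{Xstar}
X^*f=xf-\alpha,\qquad I_+[f]=-2\pi\ii\alpha.
\end{equation}
The operator $A_0:=X^*-2tD$ has domain $\{f\in L^2_+:\ee^{\ii t\xi^2}\widehat f\in H^1(0,\infty)\}$. For $z\in\C_+$, its resolvent $R_0:=(A_0-z)^{-1}$ is given by
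\begin{equation}\label{R0}
\widehat{R_0f}(\xi)=\ii\int_0^\infty\ee^{\ii ta^2+\ii(z+2t\xi)a}\widehat f(\xi+a)\dd a,
\qquad\ee^{\ii tD^2}R_0\ee^{-\ii tD^2}=\Pi\frac1{x-z}.
\end{equation}
In particular $\|R_0\|\le1/\im z$, the functional $I_+R_0$ is bounded, and $I_+[R_0\Pi u_0]=2\pi\ii\,v(t,z)$.

We use two results on \eqref{BO}. By \cite{Gerard}, if $u_0\in H^2(\R)$ is real and $z\in\C_+$, then $A_0+2tT_{u_0}-z$ is invertible and
\begin{equation}\label{G}
\Pi u(t,z)=\frac1{2\pi\ii}I_+\big[(A_0+2tT_{u_0}-z)^{-1}\Pi u_0\big].
\end{equation}
By \cite{KLV}, the flow on smooth real data extends to a group of continuous maps of real $H^s(\R)$ for each $s>-1/2$. This is what we mean by the solution.

For a Hilbert-Schmidt operator $K$ with eigenvalues $\lambda_j$, one has $\dett(1+K)=\prod_j(1+\lambda_j)\ee^{-\lambda_j}$. This is a holomorphic function of $K$ in the Hilbert-Schmidt norm, Lipschitz on bounded sets \cite[Chapter 9]{Simon}. If $\|K\|<1$, then
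\begin{equation}\label{series}
\log\dett(1+K)=\sum_{n\ge2}\frac{(-1)^{n-1}}n\tr K^n.
\end{equation}

\begin{lemma}[Change of space]\label{lem:space}
Let $K$ be Hilbert-Schmidt on a Hilbert space $\cH$. Then $\dett(1+K)$ is unchanged when $K$ is restricted to a closed subspace containing its range, or to a densely and continuously embedded Hilbert space $\cY$ on which $K$ is also a Hilbert-Schmidt operator.
\end{lemma}

\begin{proof}
Generalized eigenvectors for nonzero eigenvalues lie in the range of $K$, which gives the first claim. For the second, the Riesz projection on $\cY$ at a point $\lambda\neq0$ is the restriction of the one on $\cH$. The latter has finite rank and $\cY$ is dense, so the two have the same range.
\end{proof}

\section{Derivation of the Fredholm determinant formula}\label{sec:all}

Fix $t>0$, and write $\Delta(z):=\dett(1+\Pi M(t,z))$.

\subsection{The Hilbert-Schmidt estimate}
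For $-1/2<s\le0$ and $k\in\R$,
\[
\int_\R\langle x\rangle^{-2s-2}\langle x+k\rangle^{2s}\dd x\le C\langle k\rangle^{2s}.
\]
Indeed, the region $|x+k|\ge|k|/2$ contributes $O(\langle k\rangle^{2s})$ because $2s+2>1$, and its complement contributes $O(\langle k\rangle^{-1})$ because $2s>-1$. Consequently, locally uniformly in $z\in\C_+$,
\begin{equation}\label{HS}
\|M(t,z)\|^2_{\mathrm{HS}(\cH_s)}=\frac1{4\pi^2}\iint\frac{\langle x\rangle^{-2s}\langle x'\rangle^{2s}}{|x-z|^2}\Big|\widehat{u_0}\Big(\frac{x'-x}{2t}\Big)\Big|^2\dd x\dd x'\le C\|u_0\|_{H^s}^2.
\end{equation}
Thus $\Delta$ is holomorphic on $\C_+$, and it depends continuously on $u_0\in H^s$, locally uniformly in $z$. By dominated convergence in \eqref{HS}, $\Delta(\ii\eta)\to1$ as $\eta\to+\infty$.

\subsection{Schwartz data}
Let $u_0$ be a real Schwartz function, and let $K=K(z):=2tR_0T_{u_0}$ on $L^2_+$. We have
\[
\ee^{\ii tD^2}x\,\ee^{-\ii tD^2}=x+2tD=\ee^{-\ii x^2/(4t)}(2tD)\ee^{\ii x^2/(4t)},
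\]
and therefore
\begin{equation}\label{V}
V:=\ee^{\ii tD^2}u_0\,\ee^{-\ii tD^2}=\ee^{-\ii x^2/(4t)}u_0(2tD)\ee^{\ii x^2/(4t)}.
\end{equation}
The kernel of $u_0(2tD)$ is $(4\pi t)^{-1}\widehat{u_0}((x'-x)/(2t))$, so $M(t,z)=2t(x-z)^{-1}V$. Since $(x-z)^{-1}$ is bounded and holomorphic in $\C_-$,
\begin{equation}\label{PiPi}
\Pi(x-z)^{-1}\Pi=\Pi(x-z)^{-1}.
\end{equation}
With \eqref{R0}, this gives $\ee^{\ii tD^2}K\ee^{-\ii tD^2}=\Pi M(t,z)$ on $L^2_+$. Hence $K$ is Hilbert-Schmidt, and Lemma~\ref{lem:space} shows that $\Delta(z)=\dett(1+K(z))$.

\begin{lemma}[Trace identity]\label{lem:trace}
For $n\ge2$ and $z\in\C_+$,
\[
\frac{\partial}{\partial z}\tr K^n=-\frac n{2\pi}I_+\big[K^{n-1}R_0\Pi u_0\big].
\]
\end{lemma}

\begin{proof}
By \eqref{R0}, on the Fourier side $K$ has the kernel $k(z+2t\xi,\xi-\eta)$, $\xi,\eta>0$, where
\[
k(p,r):=\frac{\ii t}{\pi}\int_0^\infty\ee^{\ii ta^2+\ii pa}\widehat{u_0}(r+a)\dd a.
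\]
This kernel is square integrable, so
\[
\tr K(z)^n=\int_{(0,\infty)^n}\prod_{j=1}^nk(z+2t\xi_j,\xi_j-\xi_{j+1})\dd\xi,\qquad\xi_{n+1}:=\xi_1,
\]
with absolute convergence. The integrand is invariant under cyclic permutations. We may therefore integrate over the region where $\xi_1=c$ is the smallest variable, and multiply by $n$. Subtracting $c$ from the other variables gives
\begin{equation}\label{trint}
\tr K(z)^n=n\int_0^\infty\kappa_n(z+2tc)\dd c,
\end{equation}
where
\[
\kappa_n(z):=\int_{(0,\infty)^{n-1}}k(z,-\xi_2)\,k(z+2t\xi_2,\xi_2-\xi_3)\cdots k(z+2t\xi_n,\xi_n)\dd\xi_2\cdots\dd\xi_n.
\]
The last factor equals $(t/\pi)\widehat{R_0\Pi u_0}(\xi_n)$. Thus $\kappa_n=(t/\pi)I_+[K^{n-1}R_0\Pi u_0]$, which is continuous in $z$. By \eqref{trint},
\[
\tr K(z)^n-\tr K(z+2tc_0)^n=n\int_0^{c_0}\kappa_n(z+2tc)\dd c.
\]
Differentiating at $c_0=0$ proves the lemma.
\end{proof}

If $\im z>2t\|u_0\|_{L^\infty}$, then $\|K\|<1$ and $(A_0+2tT_{u_0}-z)^{-1}=\sum_{n\ge1}(-K)^{n-1}R_0$. We can apply $I_+$ term by term, because every term begins with $R_0$ and $I_+R_0$ is bounded. From \eqref{series}, Lemma~\ref{lem:trace} and \eqref{G},
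\[
\ii\frac{\Delta'(z)}{\Delta(z)}=\frac1{2\pi\ii}\sum_{n\ge2}I_+\big[(-K)^{n-1}R_0\Pi u_0\big]=\Pi u(t,z)-v(t,z).
\]
By analytic continuation,
\begin{equation}\label{ODE}
\ii\Delta'(z)=\big(\Pi u(t,z)-v(t,z)\big)\Delta(z),\qquad z\in\C_+.
\end{equation}

\subsection{General data and nonvanishing}
Approximate $u_0\in H^s$ by real Schwartz functions. The corresponding functions $\Delta$, $v$ and $\Pi u$ converge locally uniformly on $\C_+$, by \eqref{HS} and the continuity of the flow. Hence \eqref{ODE} holds for $u_0$. Since $\Delta$ solves this linear equation and is not identically zero, it has no zeros in $\C_+$. This proves \eqref{logder}, and integration gives
\[
\tau(t,z)=\tau(t,\ii)\exp\Big(-\frac1{2\pi}\int_0^\infty\frac{\ee^{\ii z\xi}-\ee^{-\xi}}{\xi}\,\widehat u(t,\xi)\dd\xi\Big).
\]
Because $s>-1/2$, the function $\langle\xi\rangle^{-1}\widehat u(t,\xi)$ is integrable. So the exponent is continuous on $\overline{\C_+}$. Letting $\im z\downarrow0$ in \eqref{logder} and taking twice the real part completes the proof of Theorem~\ref{thm:all}.\qed

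\section{Reduction to a finite determinant for rational data}\label{sec:rat}

For a polynomial $Q$, put $Q^*(y):=\overline{Q(\bar y)}$. The Cauchy transform of a measure $\mu$ is the function $G(\omega)=\int(\omega-y)^{-1}\dd\mu(y)$. The following lemma will be used for both Theorem~\ref{thm:rat} and Theorem~\ref{thm:conv}.

\begin{lemma}[Solution in terms of moments]\label{lem:mom}
Let $Q$ be monic of degree $n\ge1$, with zeros in $\C_-$ whose sum is $\sigma$. Let $P$ be a real polynomial of degree less than $2n$, and let $u_0=P/(QQ^*)$. Fix $t>0$ and $z\in\C_+$, and set
\begin{equation}\label{calP}
\mathcal P:=Q^*(\omega)\,(2\ii t\partial_\omega+\omega-z)\,Q(\omega)+2tP(\omega).
\end{equation}
Let $\mu_1,\dots,\mu_n$ be complex measures on a half-plane $\im y\le-\delta_0<0$ with $\int\langle y\rangle^k\dd|\mu_j|<\infty$ for all $k$. Assume that their Cauchy transforms $G_j$ are linearly independent on $\C_+$ and that each $\mathcal PG_j$ is a polynomial. Then the matrix $\mathbf W=(\int y^{k-1}\dd\mu_j)_{1\le j,k\le n}$ is invertible, and
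\[
2t\,\Pi u(t,z)=\frac{\det\mathbf W^\sharp}{\det\mathbf W}-\sigma.
\]
Here $\mathbf W^\sharp$ is obtained from $\mathbf W$ by replacing $y^{n-1}$ with $y^n$ in the last column.
\end{lemma}

\begin{proof}
Let $\mu$ be a nontrivial linear combination of the $\mu_j$ whose moments $g_k:=\int y^k\dd\mu$ vanish for $0\le k\le n-2$. Let $G$ be its Cauchy transform. As $\omega\to\infty$ in $\im\omega\ge-\delta_0/2$, we have $G=g_{n-1}\omega^{-n}+g_n\omega^{-n-1}+O(|\omega|^{-n-2})$. Hence
\[
QG=g_{n-1}+f,\qquad f(\omega)=\frac\alpha\omega+O(|\omega|^{-2}),\qquad\alpha:=g_n-\sigma g_{n-1}.
\]
The functions $f$, $f'$ and $\omega f-\alpha$ belong to $L^2_+$, so $f$ lies in the domain of $A_0$. By \eqref{Xstar}, on the real line,
\[
\frac{\mathcal PG}{Q^*}-(\omega-z)g_{n-1}-\alpha=(A_0-z)f+2tu_0f+2tg_{n-1}u_0.
\]
The right-hand side is in $L^2(\R)$, and the left-hand side is a rational function whose poles lie in $\C_+$. So $\Pi$ annihilates both sides, and
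\[
(A_0+2tT_{u_0}-z)f=-2tg_{n-1}\Pi u_0.
\]
If $g_{n-1}=0$, then $f=0$ and $G=0$, contrary to independence. This shows that $\mathbf W$ is invertible. We may therefore normalize $g_{n-1}=1$, and Cramer's rule gives $g_n=\det\mathbf W^\sharp/\det\mathbf W$. Finally, \eqref{G} and \eqref{Xstar} give $\Pi u(t,z)=\alpha/(2t)$.
\end{proof}

In the setting of Theorem~\ref{thm:rat} we have $u_0=P/(QQ^*)$ with $P$ real and $\deg P<2N$. Let
\[
g(y):=\ee^{\ii(y^2-2yz)/(4t)}w(y),\qquad\dd\mu_j:=g(y)\dd y\ \text{ on }C_j.
\]
On every contour, $g$ is bounded near finite endpoints and has Gaussian decay at infinity, locally uniformly in $z\in\C$. In particular the entries \eqref{W} are entire in $z$. We check the two remaining hypotheses of Lemma~\ref{lem:mom}.

\begin{lemma}
Each $\mathcal PG_j$ is a polynomial, and $G_1,\dots,G_N$ are linearly independent on $\C_+$.
\end{lemma}

\begin{proof}
Direct differentiation gives $\mathcal Pg=0$. Write $\mathcal P=\partial\circ p_1+p_0$, where $p_1=2\ii tQ^*Q$ and $p_0$ is a polynomial. Multiplication by a polynomial commutes with the Cauchy transform modulo polynomials. The function $p_1g=2\ii tQ^*\ee^{\ii(y^2-2yz)/(4t)+\ii U}$ tends to zero at both ends of every contour. Integration by parts therefore shows that the derivative of its Cauchy transform is the Cauchy transform of its derivative. So, modulo polynomials, $\mathcal PG_j$ is the Cauchy transform of $\mathcal Pg=0$.

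Suppose next that $G=\sum_jc_jG_j$ vanishes on $\C_+$. Then it vanishes on the whole component of $\C\setminus\bigcup_jC_j$ that contains $\C_+$, which we call the exterior. Across an arc that belongs only to $C_j$, the jump of $G$ is $\pm2\pi\ii c_jg$. There are three cases.

\emph{$C_j$ eventually coincides with a ray $\Gamma_l$.} Far out, both sides of the ray are in the exterior. Hence $c_j=0$, and we discard these contours.

\emph{$C_j=\partial S_l$.} Here $G$ is holomorphic inside $S_l$ and equals $\pm2\pi\ii c_jg$ off $\Gamma_l$. Near $q_l$, the function $g$ is a nonvanishing holomorphic function times $(y-q_l)^{\gamma-1}$, where $\gamma=\ii\operatorname{Res}_{q_l}u_0$ is not a positive integer. So $g$ is singular at $q_l$, and $c_j=0$.

\emph{$C_j$ bounds a sector at $q_l$.} The jump across the circular arc gives $G=\pm2\pi\ii c_jg$ in the sector. As $\omega\to q_l$ along the bisector, $|g(\omega)|$ grows faster than every power of $|\omega-q_l|^{-1}$. But $G(\omega)=O(|\omega-q_l|^{-1})$ there, since $G$ is the Cauchy transform of a finite measure whose support is at distance at least $c|\omega-q_l|$ from $\omega$. Again $c_j=0$.
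\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rat}]
Differentiation in $z$ multiplies the integrands in \eqref{W} by $-\ii y/(2t)$. Only the last column contributes to the derivative of the determinant, so $2\ii t\,\partial_z\det\mathbf W=\det\mathbf W^\sharp$. Lemma~\ref{lem:mom} now gives \eqref{ratformula} and the absence of zeros in $\C_+$. A real zero would produce a real pole of $\Pi u(t,\cdot)$. This is excluded by the bound
\begin{equation}\label{L2bound}
|\Pi u(t,z)|\le C\|u(t)\|_{L^2}(\im z)^{-1/2}.
\end{equation}
The last assertion follows by comparing \eqref{ratformula} with \eqref{logder}.
\end{proof}

\section{Necessity of rational data}\label{sec:conv}

We now prove Theorem~\ref{thm:conv}. We first construct from $W$ a differential operator with polynomial coefficients. We then count its singular points to show that it has the form \eqref{calP}.

\subsection{A conserved differential operator}
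By \eqref{L2bound}, $W(t,\cdot)$ has no zeros in $\overline{\C_+}$ for $t\in J$. Hence $\Pi u$ and $u$ are smooth on $J\times\R$. An $L^2$ solution satisfies \eqref{BO} in the sense of distributions, so we have pointwise
\begin{equation}\label{BOloc}
u_t+2uu_x-\ii u_{xx}+2\ii(\Pi u)_{xx}=0.
\end{equation}
Introduce the variables $\rho:=1/(4t)$ and $\zeta:=x/(2t)$, the operator $Y:=\ii\partial_\zeta$, and the functions
\[
\phi_j(\rho,\zeta):=\int\ee^{\ii\rho y^2-\ii\zeta y}\dd\nu_j(y),\qquad\text{which satisfy}\quad\partial_\rho\phi_j=\ii Y^2\phi_j.
\]
Then $W=\det(Y^{k-1}\phi_j)$ is a Wronskian. The monic differential operator of order $n$ that annihilates the $\phi_j$ is
\[
\mathcal A=Y^n-hY^{n-1}+\cdots,\qquad h:=\frac{YW}W=2t\,\Pi u+\sigma'.
\]
For a differential operator $S$ in $\zeta$ with coefficients depending on $\rho$, put $\mathfrak dS:=\partial_\rho S-\ii[Y^2,S]$. This is a derivation, it commutes with the formal adjoint $S\mapsto S^\dagger$, and
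\begin{equation}\label{der}
\mathfrak d(cY^k)=2c_\zeta Y^{k+1}+(\Lambda c)Y^k,\qquad\Lambda:=\partial_\rho+\ii\partial_\zeta^2.
\end{equation}
Applying $\partial_\rho-\ii Y^2$ to $\mathcal A\phi_j=0$ gives $(\mathfrak d\mathcal A)\phi_j=0$. By \eqref{der}, the operator $\mathfrak d\mathcal A+2h_\zeta\mathcal A$ has order less than $n$. It annihilates $n$ functions with nonvanishing Wronskian, so
\[
\mathfrak d\mathcal A=-2h_\zeta\mathcal A,\qquad\mathfrak d\mathcal A^\dagger=-2\mathcal A^\dagger\,\bar h_\zeta.
\]
Let $\mathcal B:=\rho Y+\frac12(u-\zeta)$, and consider $\mathfrak d\mathcal B-2\bar h_\zeta\circ\mathcal B-2\mathcal B\circ h_\zeta$. Its coefficient of $Y$ is $u_\zeta-2\rho(h+\bar h)_\zeta=0$. Using $\partial_\zeta=2t\partial_x$ and $\partial_\rho=-4t^2(\partial_t+2\zeta\partial_x)$, we find that its term of order zero is
\[
\tfrac12\Lambda u-(h+\bar h)_\zeta(u-\zeta)-2\ii\rho h_{\zeta\zeta}=-2t^2\big(u_t+2uu_x-\ii u_{xx}+2\ii(\Pi u)_{xx}\big).
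\]
This vanishes by \eqref{BOloc}. Therefore
\[
\mathcal S:=\mathcal A^\dagger\mathcal B\mathcal A=\rho Y^{2n+1}+\cdots\qquad\text{satisfies}\qquad\mathfrak d\mathcal S=0,\quad\mathcal S^\dagger=\mathcal S,\quad\mathcal S\phi_j=0.
\]

\begin{lemma}
Let $\Xi:=\zeta-2\rho Y$. Every operator $S=\sum_{k\le d}c_kY^k$ with $\mathfrak dS=0$ is a linear combination, with constant coefficients, of the operators $Y^k\Xi^l$ with $k+l\le d$.
\end{lemma}

\begin{proof}
We have $\mathfrak dY=\mathfrak d\Xi=0$. By \eqref{der}, the equation $\mathfrak dS=0$ means that $\partial_\zeta c_d=0$, that $\Lambda c_k=-2\partial_\zeta c_{k-1}$ for $1\le k\le d$, and that $\Lambda c_0=0$. Hence $\partial_\rho^{d+1}c_d=\Lambda^{d+1}c_d=0$, and $c_d$ is a polynomial in $\rho$ of degree at most $d$. The leading coefficient of $Y^{d-l}\Xi^l$ is $(-2\rho)^l$. We can thus lower the order of $S$ by subtracting a combination of these operators, and conclude by induction.
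\end{proof}

Since $\mathcal S$ has leading coefficient $\rho$, the first step of this procedure subtracts $-\frac12Y^{2n}\Xi$. It follows that
\begin{equation}\label{Sform}
\mathcal S=\sum_{l=0}^\ell a_l(Y)\Xi^l,\qquad a_1(Y)=-\tfrac12Y^{2n}+\cdots,\qquad\deg a_l\le2n-l\quad(l\neq1).
\end{equation}
Here the $a_l$ are polynomials with constant coefficients, $a_\ell\ne0$, and $\ell\ge1$. The operators $Y$ and $\Xi$ are symmetric and $[\Xi,Y]=-\ii$. So $\mathcal S^\dagger=\mathcal S$ implies that $a_\ell$ has real coefficients.

\subsection{Counting singular points}
Fix $t\in J$ and $z\in\C_+$, and now let $\zeta=z/(2t)$. The identities $\mathcal S\phi_j=0$ persist for complex $\zeta$ by analyticity. Let $G_j$ be the Cauchy transform of $\dd\mu_j:=\ee^{\ii\rho y^2-\ii\zeta y}\dd\nu_j$. The $G_j$ are holomorphic on $\C\setminus\Sigma$. They are linearly independent, because their expansions at $\ii\infty$ determine the moments and $W(t,z)\ne0$. For $\omega\in\C_+$,
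\[
G_j(\omega)=-\ii\int_0^\infty\ee^{\ii\omega\eta}\phi_j(\rho,\zeta+\eta)\dd\eta.
\]
Modulo polynomials in $\omega$, this Laplace transform takes $Y$ to multiplication by $\omega$, and it takes $\Xi$ to $\zeta-\ii\partial_\omega-2\rho\omega$. Hence $\mathcal EG_j$ is a polynomial, where
\[
\mathcal E:=\sum_{l=0}^\ell a_l(\omega)\Big(-\frac{2\ii t\partial_\omega+\omega-z}{2t}\Big)^l.
\]

\begin{lemma}\label{lem:count}
The polynomial $a_\ell$ has at least $n$ zeros in $\C_-$, counted with multiplicity.
\end{lemma}

\begin{proof}
Let $\mathcal G$ be the span of the $G_j$. We claim that no nonzero $G\in\mathcal G$ extends holomorphically to $\C_-$. Such a $G$ would be an entire solution of a linear differential equation whose coefficients and right-hand side are polynomials. By Gr\"onwall's inequality along rays, it would have finite order. It is bounded outside the $1$-neighborhood of the half-strip $\Sigma$, hence everywhere by the Phragm\'en-Lindel\"of principle. Since $G(\ii\infty)=0$, Liouville's theorem gives $G=0$.

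Let $\nu$ be the number of zeros of $a_\ell$ in $\C_-$. We use the index theorem of Komatsu \cite{Komatsu} and Malgrange \cite{Malgrange}. It states that, on the holomorphic functions $\mathcal O(\Omega)$ of a simply connected domain $\Omega$, a differential operator with holomorphic coefficients has finite-dimensional kernel and cokernel, provided that its leading coefficient has finitely many zeros. Its index is its order minus the number of these zeros. Thus the dimensions $d_0$ and $d_1$ of the kernel and cokernel of $\mathcal E$ on $\mathcal O(\C_-)$ satisfy $d_0-d_1=\ell-\nu$.

Enlarge $\Sigma_0$ so that it contains the zeros of $a_\ell$ in $\C_-$. Then $\C_-\setminus\Sigma$ is simply connected, and the kernel of $\mathcal E$ there has dimension $\ell$. The functions $G\in\mathcal G$ such that $\mathcal EG=\mathcal EH$ for some $H\in\mathcal O(\C_-)$ form a subspace of dimension at least $n-d_1$. On this subspace, $G\mapsto G-H$ defines a linear map into the kernel on $\C_-\setminus\Sigma$ modulo the kernel on $\C_-$. By the claim, this map is injective. Therefore $n-d_1\le\ell-d_0$, that is, $n\le\nu$.
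\end{proof}

\subsection{Identification of the datum}
As $a_\ell$ is real, Lemma~\ref{lem:count} gives $\deg a_\ell\ge2n$. By \eqref{Sform}, this forces $\ell=1$ and $a_1=-\frac12QQ^*$, where $Q$ is monic of degree $n$ with all its zeros in $\C_-$. The symmetric operator $\mathcal S+\frac12Q^*(Y)\Xi Q(Y)$ is then a polynomial in $Y$ alone, of degree at most $2n$. We write it as $\frac12(P+cQQ^*)(Y)$, with $c\in\R$, $P$ real and $\deg P<2n$. None of $Q$, $P$, $c$ depends on $(t,z)$.

With this notation, $4t\mathcal E$ is the operator \eqref{calP} with $z$ replaced by $z-2tc$. Let $\tilde u$ be the solution with datum $P/(QQ^*)$, and let $\sigma$ be the sum of the zeros of $Q$. Lemma~\ref{lem:mom} yields
\[
2t\,\Pi\tilde u(t,z-2tc)=h-\sigma=2t\,\Pi u(t,z)+\sigma'-\sigma.
\]
Letting $z\to\ii\infty$ shows that $\sigma'=\sigma$. Hence $u(t,x)=\tilde u(t,x-2tc)$ for $t\in J$. Both $u$ and $\tilde u$ solve \eqref{BO}, so $c\,\partial_x\tilde u=0$, which means that $c=0$ or $\tilde u=0$. In either case $u=\tilde u$ on $J$. Since the flow is invertible, $u_0=P/(QQ^*)$. This proves Theorem~\ref{thm:conv}.\qed

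\section{Continuation to the lower half-plane}\label{sec:mer}

Assume \eqref{Hb} and fix $t>0$. We continue the two factors in \eqref{tau} separately.

\subsection{The linear factor}
For $0\le\beta\le b$, write
\[
\ee^{\beta y}r=\frac{\ee^{\beta y}}{1+\ee^{by}}\,(r+\ee^{by}r).
\]
The fraction and all its derivatives are bounded uniformly in $\beta$, and $\beta\mapsto\ee^{\beta y}r$ is continuous with values in $H^s$. So $\widehat r$ is holomorphic in the strip $0<\im k<b$, and $\beta\mapsto\widehat r(\cdot+\ii\beta)$ is continuous from $[0,b]$ to $L^2(\langle k\rangle^{2s}\dd k)$. It follows that $\widehat{u_0}(k)=\widehat r(k)+\int(\beta+\ii k)^{-1}\dd\mu(\beta)$ continues from $(0,\infty)$ to the part of this strip where $\re k>0$.

Let $\Phi(k):=\ee^{\ii zk+\ii tk^2}\widehat{u_0}(k)$. Let $\chi$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For $z\in\C_+$, the Cauchy-Riemann equations give
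\[
2\pi v(t,z)=\int_0^2(1-\chi(a))\Phi(a)\dd a+\ii\int_0^b\!\!\int_1^2\chi'(a)\Phi(a+\ii\beta)\dd a\dd\beta+\int_1^\infty\chi(a)\Phi(a+\ii b)\dd a.
\]
The first two terms are entire in $z$. In the third, the exponential has modulus $\ee^{-a(\im z+2tb)-b\re z}$. So $v(t,\cdot)$ extends holomorphically to $\im z>-2tb$.

\subsection{The determinant}
For $\delta>0$ let
\[
d(x):=\im x-\min(0,\delta|\re x|-2tb),\qquad\mathcal D:=\{x\in\C:d(x)>0\},\qquad\Omega:=\mathcal D\cap\C_-.
\]
Thus $\Omega$ is a triangle whose base is a real interval $I$. As $\delta\downarrow0$, the domains $\mathcal D$ increase to the half-plane $\im x>-2tb$. It is therefore enough to continue $\Delta$ to $\mathcal D$.

Let $\cY$ be the space of $f\in\cH_s\cap L^2_+$ that continue holomorphically to $\mathcal D$ and are square integrable on $\Omega$ with respect to area. With the norm $(\|f\|_{\cH_s}^2+\|f\|_{L^2(\Omega)}^2)^{1/2}$, it is a Hilbert space on which evaluation at points of $\mathcal D$ is continuous. It is dense in $\cH_s\cap L^2_+$, because it contains $\Pi f$ whenever $\widehat f\in C_c^\infty(\R)$.

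We shall use the following consequence of Morera's theorem. If $g\in L^2(\R)$ is, on $I$, the locally $L^2$ boundary value of a function holomorphic in $\Omega$, then $\Pi g$ continues to $\mathcal D$, and
\begin{equation}\label{glue}
\Pi g=g-(1-\Pi)g\quad\text{in }\Omega,\qquad\|(1-\Pi)g\|_{L^2(\Omega)}\le C\|g\|_{L^2(\R)}.
\end{equation}

\begin{lemma}\label{lem:Y}
The operator $\Pi M(t,\ii)$ is Hilbert-Schmidt on $\cY$.
\end{lemma}

\begin{proof}
Define $V$ by $M(t,\ii)=2t(x-\ii)^{-1}V$, in agreement with \eqref{V}. By \eqref{HS} and \eqref{glue}, it suffices to prove two facts. First, for $f\in\cY$ the function $Vf$ continues holomorphically from $I$ to $\Omega$. Second, the norm of the functional $f\mapsto Vf(x)$ on $\cY$ is square integrable over $x\in\Omega$. Indeed, this integral is the squared Hilbert-Schmidt norm of $V:\cY\to L^2(\Omega)$.

The operator $V$ is linear in $u_0$, so we treat the two terms of \eqref{Hb} separately. Put $\tilde f:=\ee^{\ii x^2/(4t)}f$, and note that $\ee^{\pm\ii x^2/(4t)}$ is entire and bounded on $\Omega$. The contribution of $r$ to $\ee^{\ii x^2/(4t)}Vf(x)$ is
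\[
\frac1{4\pi t}\int_\R\widehat r\Big(\frac{x'-x}{2t}\Big)\tilde f(x')\dd x'.
\]
By the properties of $\widehat r$ noted above, this is holomorphic for $-2tb<\im x<0$ and continuous up to the real line. On $\Omega$ it is bounded by $C\|f\|_{\cH_s}$.

By \eqref{V}, the contribution of $\mu$ is
\[
\int\ee^{-2t\beta D}\Pi\tilde f(x)\dd\mu(\beta)=\int F(x+2\ii t\beta)\dd\mu(\beta),\qquad F:=\Pi\tilde f.
\]
By \eqref{glue}, $F$ is holomorphic on $\mathcal D$, and its $L^2$ norm on each bounded part of $\mathcal D$ is at most $C\|f\|_\cY$. The contribution is holomorphic on $\mathcal D$, since $\mathcal D$ is invariant under upward translations. The distance from a point $x\in\mathcal D$ to $\partial\mathcal D$ is comparable to $d(x)$, so the mean value inequality gives
\[
|F(x+2\ii t\beta)|\le\frac{C\|f\|_\cY}{d(x)+2t\beta},\qquad x\in\Omega,\quad0<\beta\le b.
\]
The $L^2(\Omega)$ norm of $(d+2t\beta)^{-1}$ is at most $C\beta^{-1/2}$. Minkowski's inequality and the assumption on $\mu$ finish the proof.
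\end{proof}

For $z\in\mathcal D$ and $f\in\cY$, define
\[
S_zf(x):=\frac{f(x)-f(z)}{x-z}.
\]
This is a holomorphic family of bounded operators on $\cY$. To see this, use Cauchy's estimates for $x$ in a small disc about $z$. Outside that disc, use the bound $|S_zf(x)|\le C\langle x\rangle^{-1}(|f(x)|+|f(z)|)$ and the fact that $\langle x\rangle^{-1}\in\cH_s$.

For $z\in\C_+$ we have $S_zf=\Pi((x-z)^{-1}f)$. Hence, by \eqref{PiPi},
\[
\Pi M(t,z)=\big(1+(z-\ii)S_z\big)\,\Pi M(t,\ii)\quad\text{on }\cY.
\]
By Lemma~\ref{lem:Y}, the right-hand side is a holomorphic family of Hilbert-Schmidt operators on $\cY$ for all $z\in\mathcal D$. By Lemma~\ref{lem:space}, the corresponding regularized determinant equals $\Delta(z)$ for $z\in\C_+$. This gives the continuation of $\Delta$, and hence of $\tau$. The statement on the poles of $\Pi u$ follows from \eqref{logder}.

\subsection{Admissible data and optimality}

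\begin{lemma}\label{lem:adm}
Let $u_0\in H^s(\R)$. Suppose that $u_0(y)=f(y)+O(\ee^{-b'y})$ as $y\to+\infty$, where $f$ is holomorphic in a right half-plane and satisfies $f(y)=c/y+O(|y|^{-2})$ there. Then \eqref{Hb} holds for every $b\in(0,b')$.
\end{lemma}

\begin{proof}
By Laplace inversion, $f(y)=\int_0^\infty\ee^{-\beta y}\psi(\beta)\dd\beta$ for large $y$, with $\psi$ continuous and of at most exponential growth. Take $\dd\mu=\psi\dd\beta$ on $(0,b]$. Then $r\in H^s$, and $\ee^{by}r(y)=O(1/y)$ as $y\to+\infty$. Hence $\ee^{by}r\in H^s$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
By Lemma~\ref{lem:adm}, condition \eqref{Hb} holds for all $b$. So $\tau(t,\cdot)$ is entire, and $u(t,z)=\Pi u(t,z)+\overline{\Pi u(t,\bar z)}$ is meromorphic. If $u(t_1,\cdot)$ is rational, then $\Pi u(t_1,\cdot)$ is a rational function vanishing at infinity, with simple poles and residues in $\{\ii,2\ii,\dots\}$. It is therefore a finite sum of terms $\ii/(z-q)$ with $q\in\C_-$.
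\end{proof}

It remains to prove the last assertion of Theorem~\ref{thm:mer}. Let $\tilde u$ be the solution with datum $-2/(1+x^2)$. Fix $t_0>0$ and let $u(t,x):=\tilde u(t_0-t,-x)$. Then $\Pi u(t_0,z)=-\ii/(z+\ii)$, so $\tau(t_0,z)$ is a multiple of $1/(z+\ii)$. It does not extend holomorphically beyond $\im z>-1$. It now suffices to show that $u_0(y)=\tilde u(t_0,-y)$ satisfies \eqref{Hb} for every $b<1/(2t_0)$.

For $\tilde u$ we have $N=1$, $q_1=-\ii$, $C_1=\Gamma_1$ and $w(\eta)=1/(\eta-\ii)$. Theorem~\ref{thm:rat} gives $u_0=2\im(E'/E)$, where
\[
E(y):=\int_{\Gamma_1}\exp\Big(\frac{\ii\eta^2}{4t_0}+\frac{\ii(\eta+\ii)y}{2t_0}\Big)\frac{\dd\eta}{\eta-\ii}.
\]
Choose $b<b_1<b_2<1/(2t_0)$. Deform $\Gamma_1$ into the segment $\eta=-\ii+2\ii t_0\beta$, $0\le\beta\le b_2$, followed by a horizontal half-line going to the left. This half-line lies in $\C_-$, so $\ee^{\ii\eta^2/(4t_0)}$ decays exponentially along it. Its contributions to $E$ and $E'$ are therefore $O(\ee^{-b_2y})$. On the segment, insert a smooth cutoff equal to $1$ on $[0,b_1]$ and to $0$ near $b_2$. As $y\to+\infty$, we obtain
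\[
E=\Theta+O(\ee^{-b_1y}),\qquad E'=\Theta'+O(\ee^{-b_1y}),\qquad\Theta(y):=\int_0^\infty\ee^{-\beta y}\psi(\beta)\dd\beta,
\]
with $\psi\in C_c^\infty([0,\infty))$ and $\psi(0)\neq0$. Integration by parts shows that, in a right half-plane, $\Theta\sim\psi(0)/y$ and $\Theta'/\Theta=-1/y+O(|y|^{-2})$. Thus $u_0=2\im(\Theta'/\Theta)+O(y\ee^{-b_1y})$. By Schwarz reflection, the main term extends holomorphically to a right half-plane, where it is $O(|y|^{-2})$. Lemma~\ref{lem:adm} applies, and the proof of Theorem~\ref{thm:mer} is complete.\qed

\appendix
\section{Two examples}\label{app}

\subsection{One pair of simple poles}
If $u_0(y)=\kappa/(y-q)+\bar\kappa/(y-\bar q)$ with $q\in\C_-$, then Theorem~\ref{thm:rat} reads
\[
u(t,x)=-2\frac{\partial}{\partial x}\arg\int_{C_1}(y-q)^{\ii\kappa-1}(y-\bar q)^{\ii\bar\kappa}\ee^{\ii(y^2-2(y-q)x)/(4t)}\dd y.
\]
For $u_0=2n/(1+y^2)$ with $n$ a positive integer, we have $q=-\ii$ and $\kappa=\ii n$, and the integral is a residue. Up to a factor depending only on $t$, it is the polynomial
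\[
\frac{\partial^n}{\partial\eta^n}\Big[(\eta-2\ii)^n\ee^{\ii(\eta^2-2\eta(x+\ii))/(4t)}\Big]_{\eta=0}.
\]
For $n=1$ this equals $1-(x+\ii)/t$, and we recover the soliton $u=2/((x-t)^2+1)$.

\subsection{One pair of double poles}
If $u_0(y)=a(y+\ii)^{-2}+\bar a(y-\ii)^{-2}$ with $a\ne0$, then $N=2$, $\sigma=-2\ii$, and
\[
w(y)=\frac1{(y+\ii)^2}\exp\Big(-\frac{\ii a}{y+\ii}-\frac{\ii\bar a}{y-\ii}\Big).
\]
Since $w$ is single-valued, the first contour reduces to a small circle about $-\ii$. The second leaves $-\ii$ in the direction of $\ii a$ and tends to infinity along $\Gamma_1$. By Corollary~\ref{cor}, the solution is meromorphic for every $t>0$, and all its poles are then simple.

\end{document}
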